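# The volume of the black hole interior up to the recurrence time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-dimensional dilaton gravity the average length of the Einstein-Rosen bridge saturates at a value of order $e^{S_0}$, but its variance grows without bound. This has left open whether an individual black hole keeps its plateau, and for how long. We answer both questions for spectra with determinantal sine-kernel statistics. A typical member of the ensemble follows the averaged curve uniformly up to time $T$ if and only if $\log T\ll e^{S_0}$. For $S_0\ll\log T\ll e^{S_0}$ its largest excursion is asymptotic to $c\,e^{2S_0/3}(\log T)^{1/3}$, and we compute $c$. At any given time $t\gg e^{4S_0/3}$ the length has a time-independent stable distribution of index $3/2$, whose tail explains the growing variance.

## 1 Introduction

The interior of a classical two-sided black hole grows forever. If its volume measures the complexity of the dual state [1,2], the quantum history should instead have three stages: linear growth, a plateau starting at a time exponential in the entropy, and recurrences at doubly exponential times [3,4]. Saturation and recurrence have been proved for random circuits [5]. For a black hole, all three stages are predictions about a single system.

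Iliesiu, Mezei and Sárosi [6] obtained the first two stages on average. They expressed the length $\ell(t)$ of the Einstein-Rosen (ER) bridge through the spectrum of the matrix integral dual to JT gravity [7], and showed that $\langle\ell(t)\rangle$ saturates at order $e^{S_0}$. They also found that the variance grows linearly in $t$, so that the noise overtakes the signal at $t\sim e^{2S_0}$. They suggested that rare large fluctuations could be responsible, and left the question open.

The averaged result has since been extended to broad classes of complexity measures [8]. Other work changes the definition of the length, using a replica trick that gives a bounded variance [9], non-perturbative length operators [10], or Krylov complexity [11,12]. To our knowledge, neither the distribution of the length of [6] nor the lifetime of its plateau has been determined. We determine both, keeping the original definition.

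In section 2 we define the length in one member of the ensemble and state two assumptions on the spectrum. Everything that follows is proved from them. In section 3 we show that $\delta\ell=\ell-\langle\ell\rangle$ obeys

$$
\Big\langle \sup_{0\le t\le T}|\delta\ell(t)|\Big\rangle\le C\,e^{2S_0/3}(\log T)^{1/3}\qquad\text{for all }T\ge e. \tag{1.1}
$$

Section 4 contains our main result, the sharp form of this bound. For either sign, and in probability as $S_0\to\infty$,

$$
\max_{0\le t\le T}\big[\pm\delta\ell(t)\big]=\big(3+o(1)\big)\Big(\frac{B\kappa}{2}\Big)^{2/3}e^{2S_0/3}(\log T)^{1/3},\qquad S_0\ll\log T\ll e^{S_0}. \tag{1.2}
$$

Here $B\approx2.59$ is universal, and $\kappa$ is an explicit integral over the density of states. It follows that the plateau survives precisely as long as $\log T\ll e^{S_0}$.

In section 5 we find the distribution at a given time. It stops changing after a new time scale $e^{4S_0/3}$, and for any $t\gg e^{4S_0/3}$,

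$$
\log\big\langle e^{i\xi e^{-2S_0/3}\delta\ell(t)}\big\rangle\;\to\;-\frac{16\kappa}{3\sqrt\pi}\,|\xi|^{3/2}(1+i\,\mathrm{sgn}\,\xi). \tag{1.3}
$$

Section 6 discusses what these results mean for complexity.

We draw on several earlier ideas. The importance of the smallest gap for spectral complexity was noted in [13], and the Poisson statistics of the smallest gaps is established in [14]. Regular pair statistics have Gaussian limits on microscopic scales [15]. Cao and Kurchan [16] argued that quantum fluctuations seen up to a finite time follow a large deviation law with a sliding cutoff. The Bessel integral $B$ has a close analogue in the extreme values of the Riemann zeta function [17].

## 2 The length in a single member of the ensemble

### 2.1 Definition and assumptions

Write $N=e^{S_0}$, and label unordered pairs of positive energy levels by $p=\{E,E+\omega\}$ with $\omega>0$. The renormalized length of section 6 of [6] is

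$$
\ell(t)=\sum_p c_p\,(1-\cos\omega_pt),\qquad c_p=\frac{2\,w(E,E+\omega)}{(N\omega)^2}, \tag{2.1}
$$

$$
w(E,E')=\frac{4\pi^2}{z}\,\frac{(E-E')\,e^{-\beta(E+E')/2}}{\cosh2\pi s-\cosh2\pi s'},\qquad s=\sqrt{2E}, \tag{2.2}
$$

where $Nz$ is the disk partition function. To reach this form we used

$$
r\big(\tfrac{s+s'}2\big)\,r\big(\tfrac{s-s'}2\big)=\frac{(E-E')(\cosh2\pi s-\cosh2\pi s')}{16\pi^4},\qquad r(s)=\frac{s\sinh2\pi s}{2\pi^2}.
$$

The moments of (2.1) are what the multi-boundary path integral of [6] computes.

We only need $w$ to be continuous with $0\le w\le Ce^{-\beta(E+E')/2}$ for a fixed $\beta>0$. This holds for (2.2), since $\partial_E\cosh2\pi s\ge4\pi^2$. It also covers spectral complexity and smooth microcanonical windows. We abbreviate $w(E)=w(E,E)$.

Our assumptions make precise the random matrix input of [6].

**(A)** The levels are determinantal, with correlation functions $R_n=\det K(E_i,E_j)$, where $K$ is real and symmetric and $0\le K\le1$ as an operator. Moreover $K(E,E')=(\psi_E,\psi_{E'})$ for a twice continuously differentiable family of vectors with

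$$
\|\partial_E^a\psi_E\|^2\le CN^{2a+1}e^{C\sqrt E},\qquad a=0,1,2 .
$$

**(B)** For almost every $E>0$ and all real $x,x'$,

$$
\frac1NK\Big(E+\frac xN,E+\frac{x'}N\Big)\to\frac{\sin\pi\varrho(E)(x-x')}{\pi(x-x')},
$$

where $\varrho\ge0$ and $\int w\varrho\,dE>0$.

In JT gravity $\varrho=\sinh(2\pi s)/2\pi^2$. Appendix A verifies (A) and (B) for the sine-kernel model with this density, and for the GUE. For a particular non-perturbative completion of the double-scaled integral they remain assumptions, as the sine kernel is in [6].

Throughout, $C$ is independent of $N$ and of time. "With high probability" means with probability tending to one as $N\to\infty$.

### 2.2 Spectral correlators and the average

Fischer's inequality for Gram determinants gives $R_{m+n}\le R_mR_n$. In appendix A we also derive

$$
R_2(E,E+\omega)\le CN^2\min(1,N^2\omega^2)\,e^{C\sqrt{E+\omega}},\qquad 
\frac{R_2(E,E+\omega)}{N^4\omega^2}\to\frac{\pi^2}3\varrho(E)^4\quad(N\omega\to0). \tag{2.3}
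$$

The first estimate bounds the total weight of any range of gaps:

$$
\Big\langle\sum_{a\le N\omega<b,\ E+\omega\ge L}c_p\Big\rangle\le CNe^{-\beta L/4}\int_a^b\min(1,x^{-2})\,dx,\qquad L\ge0. \tag{2.4}
$$

It also justifies dominated convergence in $\langle\ell(t)\rangle$. Uniformly in $t\ge0$, we recover the curve of [6]:

$$
\langle\ell(t)\rangle=N\ell_*(t/N)+o(N),\qquad 
\ell_*(\hat t)=\frac{2\pi^2}3\int dE\;w\varrho^3\Big[1-\Big(1-\frac{\hat t}{2\pi\varrho}\Big)_+^3\Big]. \tag{2.5}
$$

We will use three published results. The first two hold for determinantal processes with locally trace class kernels $0\le K\le1$; see [18].

* **Negative association.** If nonnegative functions $f_b$ depend on the levels in disjoint sets, and all increase (or all decrease) when a level is added, then $\langle\prod f_b\rangle\le\prod\langle f_b\rangle$.
* **Monotone coupling.** If $K_1\le K_2$, the two processes can be coupled so that the first is a subset of the second.
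* **Newman's inequality** [19]. Negatively associated variables with finite variances obey $|\langle e^{i\xi\sum X_b}\rangle-\prod\langle e^{i\xi X_b}\rangle|\le\xi^2\sum_{b<b'}|\mathrm{Cov}(X_b,X_{b'})|$.

## 3 The length of the Einstein-Rosen bridge at all times

Every term in (2.1) is nonnegative. At any fixed time, adding a level can therefore only lengthen the bridge. This lets us use negative association however fast the cosines oscillate.

Let $\ell_u$ be the part of (2.1) with $u\le N\omega<2u$, where $u\le N$. Take two partitions of the energy axis into blocks of length $4u/N$, offset by half a block. Each pair in $\ell_u$ lies inside a block of at least one partition. Assign it to the first partition when possible, and to the second otherwise. Then $\ell_u$ splits into two sums of the form $\sum_bX_b(t)$, where $X_b(t)$ is an increasing function of the set of levels in block $b$.

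If the block starts at $E_b$ and contains $n$ levels, then for every $t$,

$$
0\le X_b(t)\le Y_b\equiv Ce^{-\beta E_b}\,n(n-1)/u^2 .
$$

In falling factorials, $[n(n-1)]^2=(n)_4+4(n)_3+2(n)_2$. Up to factors $Ce^{C\sqrt{E_b}}$, we have $\langle n\rangle\le u$ and $\langle(n)_2\rangle\le u^2\min(1,u^2)$. Fischer's inequality then gives $\langle[n(n-1)]^2\rangle\le Cu^4e^{C\sqrt{E_b}}$, for both small and large $u$. Summing over blocks,

$$
\sum_b\langle Y_b^2\rangle\le V\equiv CN/u. \tag{3.1}
$$

Next we cap each block at a height $M$, setting $\tilde X_b=\min(X_b,M)$. This function is still increasing, and $0\le X_b-\tilde X_b\le Y_b^2/M$ at all times simultaneously. Negative association, together with $e^x\le1+x+x^2$ for $|x|\le1$, gives

$$
\Big\langle\exp\Big(\pm\frac1M\sum_b\delta\tilde X_b(t)\Big)\Big\rangle\le e^{V/M^2}.
$$

Let $\mathcal T$ be any set of at most $e^k$ times, with $k\ge1$. Sum the last bound over $\mathcal T$ and both signs, apply Jensen's inequality, and restore the part above the cap. The result is

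$$
\Big\langle\max_{t\in\mathcal T}\Big|\sum_b\delta X_b(t)\Big|\Big\rangle\le M(k+\log2)+\frac{3V}M\le C\sqrt{kN/u}, \tag{3.2}
$$

where we chose $M=\sqrt{V/k}$. This is a version of Nemirovski's inequality [20] for negatively associated variables.

To pass to continuous time, note that $|\dot\ell_u|\le(2u/N)\sum c_p$, with the sum over the pairs in $\ell_u$. The right side has average $O(1)$ by (2.4), so it suffices to test integer times. Thus (3.2) bounds $\langle\sup_{t\le T}|\delta\ell_u|\rangle$ with $k=\log T$, after enlarging $C$.

We now sum over the ranges $u,2u,4u,\dots$ up to $N$. The remaining pairs have $\omega>1$ and contribute $O(1)$. Gaps below $u$ are controlled directly by (2.4). For $u\le1$ we obtain

$$
\Big\langle\sup_{t}|\delta\ell^{\,N\omega<u}|\Big\rangle\le CNu,\qquad 
\Big\langle\sup_{t\le T}|\delta\ell^{\,N\omega\ge u}|\Big\rangle\le C\sqrt{kN/u}. \tag{3.3}
$$

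The two bounds balance at

$$
u_*=(k/N)^{1/3},\qquad D\equiv Nu_*=N^{2/3}k^{1/3}. \tag{3.4}
$$

This proves (1.1) for $k\le N$. For $k>N$ it follows from (2.4) alone.

The argument also applies to a single time, however late, with $k=1$. Hence

$$
\sup_{t\ge0}\,\langle|\delta\ell(t)|\rangle\le Ce^{2S_0/3}. \tag{3.5}
$$

The variance diverges with time, but the mean absolute fluctuation always stays far below the plateau.

## 4 The largest excursions from the plateau

### 4.1 Resonant pairs

In this subsection we only assume $1\le k\ll N$. Introduce

$$
v=\frac{N\omega}{u_*},\qquad y_p=u_*^2c_p=\frac{2w(E,E+\omega)}{v^2}.
$$

Fix a large integer $L$. We call a pair *resonant* if both its levels lie below $L$ and $1/L\le v<L$. These pairs contribute

$$
\ell^{\rm res}(t)=\frac Dk\sum_{p\ \rm res}y_p(1-\cos\omega_pt).
$$

Apply (3.3) at $u=u_*/L$ and at $u=Lu_*$, and apply (2.4) to the levels above $L$. For large $N$ this gives

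$$
\Big\langle\sup_{t\le T}|\delta\ell-\delta\ell^{\rm res}|\Big\rangle\le CL^{-1/2}D. \tag{4.1}
$$

We take $N\to\infty$ first and $L\to\infty$ last. Constants in $O(\cdot)$ may depend on $L$.

By (2.3), the density of resonant pairs in the $(E,v)$ plane, divided by $k$, converges boundedly and almost everywhere to the restriction $\mu_L$ of

$$
d\mu=\frac{\pi^2}3\varrho(E)^4\,v^2\,dE\,dv .
$$

With $y=2w(E)/v^2$, this measure has a pure power tail:

$$
\mu(y>Y)=\kappa\,Y^{-3/2},\qquad \kappa=\frac{\pi^2}9\int dE\;\varrho^4\,(2w)^{3/2}. \tag{4.2}
$$

There are $O(k)$ resonant pairs on average. Since $R_3\le R_2R_1$, the mean number of ways to choose two of them that share a level is $O(ku_*)$.

Now take a continuous $f\ge0$. The inequality $R_4\le R_2R_2$ shows that disjoint pairs contribute non-positively to the variance of $\sum f(y_p)$, so this variance is $O(k)$. When $k\to\infty$ it follows that

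$$
\frac1k\sum_{p\ \rm res}f(y_p)\to\int f(y)\,d\mu_L\qquad\text{in probability}. \tag{4.3}
$$

### 4.2 Decoupling the phases

For the proof of (1.2) we take $k=\log T$ with $\log N\ll k\ll N$. Set $h=1/\lceil N^4\rceil$ and $T_0=N^2/h$. By (1.1), times below $T_0$ only produce excursions of size $N^{2/3}(\log N)^{1/3}\ll D$.

For $t\ge T_0$, define

$$
G(t)=\frac1k\sum_{p\ \rm res}y_p\cos\omega_pt .
$$

The convergence of the pair density and the Riemann-Lebesgue lemma give $\langle G(t)\rangle\to0$ uniformly for $t\ge T_0$. Together with (4.3) for $f(y)=y$, this shows that

$$
\delta\ell^{\rm res}(t)/D=-G(t)+o(1) \tag{4.4}
$$

in probability, uniformly for $t\ge T_0$.

Divide $[0,L]$ into cells of width $h$. Appendix B shows that the levels below $L$ can be coupled to a simpler process so that the two coincide with high probability. In the simpler process each cell holds at most one level. Given the occupied cells, the levels are independent and uniform within them. The cost of this replacement is paid once, and not separately at each time, so it can be used for arbitrarily large $T$.

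We make three further changes. Each alters $G$ by $o(1)$ uniformly in time and preserves (4.3).

1. We discard the $o(k)$ resonant pairs that share a level with another one.
2. We evaluate $y_p$ at the cell midpoints. This changes each $y_p$ by $o(1)$, since $h\ll\omega_p$.
3. We use the midpoints to decide which pairs are resonant. With high probability nothing changes, since the mean number of gaps within $h$ of either threshold is $O(N^2h)$.

Finally, we condition on the occupied cells and on the lower level of each remaining pair. The weights $y_p$ and the number of pairs $m=O(k)$ are then fixed, and

$$
\omega_p=\omega_p^0+hU_p,\qquad U_p\ \text{independent and uniform on }[0,1]. \tag{4.5}
$$

By passing to subsequences, we may treat the conditioned data as a deterministic sequence for which (4.3) holds.

### 4.3 Evaluating the extremes

If the phases $\omega_pt$ are independent and uniform, (4.3) gives

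$$
\frac1k\log\big\langle e^{\pm k\lambda G}\big\rangle\to\Lambda_L(\lambda)\equiv\int\log I_0(\lambda y)\,d\mu_L .
$$

We show that the maximum of $\pm G$ over $[T_0,T]$ converges to

$$
x_L=\inf_{\lambda>0}\frac{1+\Lambda_L(\lambda)}\lambda. \tag{4.6}
$$

**Upper bound.** For $t\ge T_0$, (4.5) shows that the joint density of the phases is at most $(1+2\pi/ht)^m=1+o(1)$ times the uniform density. Therefore

$$
\Pr[\pm G(t)\ge x]\le e^{-k(\lambda x-\Lambda_L(\lambda)-o(1))}.
$$

If $x>x_L$, we can choose $\lambda$ with $\lambda x-\Lambda_L(\lambda)>1$. The union bound over a grid of unit spacing, which has at most $e^k$ points, then tends to zero. This grid suffices because $|\dot G|=O(u_*/N)$.

**Lower bound.** We need many times at which the phases are almost pairwise independent. We use

$$
t_q=2\pi q/h,\qquad q\ \text{prime},\quad N^2\le q\le hT/2\pi .
$$

These times lie in $[T_0,T]$. There are $e^{k(1-o(1))}$ of them, because $\log N\ll k$. At each of them the phases $\omega_p^0t_q+2\pi qU_p$ are exactly independent and uniform.

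Fix $0<x<x'<x_L$. The function $\Lambda_L$ is finite, smooth and strictly convex, and its derivative on $[0,\infty)$ rises from $0$ to $\int y\,d\mu_L\ge x_L$. Thus $x'=\Lambda_L'(\lambda)$ for some $\lambda>0$. By (4.6),

$$
I\equiv\lambda x'-\Lambda_L(\lambda)<1 .
$$

The Gärtner-Ellis theorem [21] applies to any such finite differentiable limit, and gives $\Pr[\pm G(t_q)>x']\ge e^{-k(I+o(1))}$.

Divide the circle into $Q$ equal arcs, and let $\tilde G$ be $G$ with each phase moved to the midpoint of its arc. For a large fixed $Q$ we have $|G-\tilde G|<(x'-x)/2$. Let $\mathcal A_q$ be the event $\pm\tilde G(t_q)>(x+x')/2$. It implies $\pm G(t_q)>x$. Its probability $P$ does not depend on $q$ and is at least $e^{-k(I+o(1))}$.

For distinct primes $q,q'$, consider the chance that the phase of one pair falls in given arcs at $t_q$ and $t_{q'}$. Expand the two indicator functions in Fourier series. Only the modes $(jq',-jq)$ survive the average over $U_p$, so this chance is at most

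$$
\frac1{Q^2}+\sum_{j\ne0}\frac1{\pi^2j^2qq'}=\frac1{Q^2}+\frac1{3qq'} .
$$

Different pairs are independent. Hence

$$
\Pr[\mathcal A_q\cap\mathcal A_{q'}]\le\Big(1+\frac{Q^2}{3N^4}\Big)^mP^2=(1+o(1))P^2 .
$$

The number of events $\mathcal A_q$ that occur has mean at least $e^{k(1-I-o(1))}\to\infty$, and its variance is negligible compared with the square of its mean. By Chebyshev's inequality, at least one of them occurs with high probability. This proves (4.6).

**Removing the cutoff.** By (4.2) and an integration by parts,

$$
\Lambda_L(\lambda)\uparrow B\kappa\lambda^{3/2},\qquad 
B=\int_0^\infty\frac{dy}{y^{3/2}}\frac{I_1(y)}{I_0(y)}=\sqrt2\,\pi\sum_{n\ge1}j_n^{-3/2}\approx2.59 .
$$

Here $j_n$ are the positive zeros of $J_0$, and we used $I_1/I_0=\sum_n2y/(y^2+j_n^2)$.

The convergence is uniform on compact sets of $\lambda$. Small $\lambda$ cannot compete in (4.6) because of the term $1/\lambda$. Large $\lambda$ cannot compete because $\Lambda_L(\lambda)/\lambda$ increases with $\lambda$ and its limit is unbounded. Therefore

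$$
x_L\to\min_{\lambda>0}\frac{1+B\kappa\lambda^{3/2}}\lambda=3\Big(\frac{B\kappa}2\Big)^{2/3}.
$$

Together with (4.1) and (4.4), this proves (1.2). In JT gravity,

$$
\kappa=\frac{\pi^2}9\Big(\frac2{\pi z}\Big)^{3/2}\int_0^\infty ds\;r(s)^{5/2}e^{-3\beta s^2/4},\qquad z=\frac{e^{2\pi^2/\beta}}{\sqrt{2\pi}\,\beta^{3/2}} .
$$

### 4.4 The lifetime of the plateau

We can now say exactly when the averaged curve describes an individual black hole:

$$
\sup_{t\le T}\Big|\frac{\ell(t)}N-\ell_*(t/N)\Big|\to0\ \text{ in probability}\quad\Longleftrightarrow\quad\frac{\log T}{N}\to0. \tag{4.7}
$$

The right side implies the left by (1.1) and (2.5). For the converse, suppose that the left side holds while $\log T\ge\sigma N$ along a subsequence, with $\sigma>0$. Then $\sup_{t\le T}|\delta\ell|\le\epsilon_NN$ with high probability, for some $\epsilon_N\to0$. Apply (1.2) to the shorter interval with $\log T'=N\max(\epsilon_N,N^{-1/2})$. It produces an excursion of order at least $\epsilon_N^{1/3}N$, which is a contradiction.

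Almost complete recurrences occur on the same scale. Fix $\epsilon>0$. By (2.4) and Markov's inequality, we can choose $L$ and $C_\epsilon$ so that the following hold with probability at least $1-\epsilon$:

* $\sum c_p\le C_\epsilon N$;
* pairs reaching above $L$ have total weight at most $\epsilon N/4$;
* there are $n\le C_\epsilon N$ levels below $L$.

Dirichlet's approximation theorem gives an integer $1\le j\le Q^n$ such that all $n$ phases $E_i\,jT_0$ lie within $2\pi/Q$ of a multiple of $2\pi$. For large fixed $Q$,

$$
\ell(jT_0)\le\Big(\frac{8\pi^2C_\epsilon}{Q^2}+\frac\epsilon2\Big)N\le\epsilon N .
$$

So the bridge shrinks to an arbitrarily small fraction of its plateau value by a time $\exp[O(e^{S_0})]$.

## 5 The distribution of the length and a comparison to the variance

We return to a single time $t$ and set $k=1$, so that $u_*=N^{-1/3}$ and $D=N^{2/3}$. The single-time version of (4.1) again reduces the problem to resonant pairs. A resonant pair contributes $x_p=y_p(1-\cos v_p\tau_N)$ to $\ell/D$, where $\tau_N=t/N^{4/3}$. Suppose that $\tau_N\to\tau\in[0,\infty]$.

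Cut $[0,L]$ into blocks of length at most $1/N$, all but the last of exactly that length. The mean number of resonant pairs that straddle two blocks is $O(u_*)$, so we drop them. Let $X_b$ be the sum of $x_p$ within block $b$. These variables are negatively associated.

Each block contains $O(1/N)$ resonant pairs on average. The mean number of ways to choose two in a common block, summed over all blocks, is $O(u_*)+O(1/N)$. Therefore

$$
\prod_b\langle e^{i\xi X_b}\rangle=\exp\Big[\Big\langle\sum_{p\ \rm res}(e^{i\xi x_p}-1)\Big\rangle+o(1)\Big].
$$

The sum of $|\mathrm{Cov}(X_b,X_{b'})|$ over distinct blocks is at most a constant times the integral of $|R_4-R_2R_2|$ over two resonant pairs. This tends to zero by (A.1). Newman's inequality then identifies the product above with the characteristic function of $\sum_b X_b$, up to $o(1)$. Subtracting the mean and sending $L\to\infty$, we find

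$$
\log\big\langle e^{i\xi\,\delta\ell(t)/N^{2/3}}\big\rangle\to\int d\mu\;\big(e^{i\xi x}-1-i\xi x\big),\qquad x=\frac{2w(E)}{v^2}(1-\cos v\tau). \tag{5.1}
$$

For $\tau=\infty$, the Riemann-Lebesgue lemma replaces $v\tau$ by an independent uniform angle $\theta$.

The average of $(1-\cos\theta)^{3/2}$ is $8\sqrt2/3\pi$. By (4.2), the jumps at $\tau=\infty$ thus have tail $(8\sqrt2/3\pi)\,\kappa\,x^{-3/2}$. Using

$$
\int_0^\infty(e^{i\xi x}-1-i\xi x)\,x^{-5/2}dx=\tfrac43\sqrt\pi\,(-i\xi)^{3/2},
$$

we obtain (1.3). This is a totally skewed stable law of index $3/2$, with a finite mean and an infinite variance.

For finite $\tau$, the variance of the limit law (5.1) is $\int x^2d\mu$. Using $\int_0^\infty(1-\cos v\tau)^2v^{-2}dv=\pi\tau/2$ and restoring the factor $N^{4/3}$, it equals

$$
\frac{2\pi^3}3\,t\int dE\;\varrho^4w^2=\frac{2\pi t}{3z^2}\int_0^\infty ds\;s\,r(s)^2e^{-\beta s^2}, \tag{5.2}
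$$

where the last form is for JT gravity. This is exactly the linearly growing term in the variance of [6], including its coefficient, which checks our normalizations.

The origin of that term is now visible. For $t\gg N^{4/3}$, only a fraction of order $N^4/t^3$ of the ensemble has a gap as small as $1/t$. Such a gap adds about $(t/N)^2$ to the length. These members produce a variance of order $t$, although they form a vanishing fraction of the ensemble.

## 6 Discussion

### 6.1 Summary

The growth and saturation found on average in [6] hold in a typical individual spectrum, uniformly until $\log t$ becomes comparable to $e^{S_0}$. Nothing happens to a typical black hole at $t\sim e^{2S_0}$. The fluctuations become stationary at $t\sim e^{4S_0/3}$, with width $e^{2S_0/3}$. The record excursion later grows like $(\log T)^{1/3}$, because by time $T$ the phases of about $\log T$ of the closest pairs have had a chance to align.

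We have not found the sharp constant when $\log T$ is of order $S_0$ or of order $e^{S_0}$. The bound (1.1) holds in both regimes.

### 6.2 Relation to complexity

Two tensions with complexity were raised in [6]: the noise grows forever, and it is much larger than $O(1)$. Our results remove the first without changing the observable, and they supply the expected doubly exponential recurrence time.

The second tension remains. In addition, (1.2) shows that the largest upward and downward excursions are asymptotically equal. This would not be expected of a quantity that sits close to its maximum. The length and circuit complexity thus share their three stages, but appear to fluctuate differently.

### 6.3 Other Dyson ensembles

If the gap density vanishes like $\omega^\nu$, the counting behind (4.2) suggests a tail index $(\nu+1)/2$. For the GOE this index is one. We then expect the logarithmic growth of the average found in [6] to stop in a typical member at $t\sim e^{3S_0/2}$. We have not proved this, because our argument relies on properties of determinantal processes.

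### 6.4 Back to gravity

The laws (1.2) and (1.3) depend on the theory only through the number $\kappa$. They are therefore the same for all non-perturbative completions that satisfy (A) and (B) with the same density. The fractional power $e^{2S_0/3}$ appears at no finite order of the genus expansion, and a geometric explanation for it would be valuable.

## A Details about the spectral correlators

Since $R_2$ is the Gram determinant of $\psi_E$ and $\psi_{E+\omega}-\psi_E$, it is at most $\|\psi_E\|^2\|\psi_{E+\omega}-\psi_E\|^2$. Combining this with $R_2\le R_1R_1$ and (A) gives the bound in (2.3).

For the limit, define

$$
e_E(x)=N^{-1/2}\psi_{E+x/N},\qquad d_E(x)=\frac{e_E(x)-e_E(0)}{x}.
$$

For bounded $E$ and $0<x\le\eta\le1$, assumption (A) shows that these vectors are bounded and that $\|d_E(x)-d_E(\eta)\|=O(\eta)$. The ratio $R_2/N^4\omega^2$ is the Gram determinant of $e_E(0)$ and $d_E(N\omega)$. Replacing $N\omega$ by a fixed $\eta$ costs $O(\eta)$. By (B), the resulting determinant tends to

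$$
\eta^{-2}\Big[\varrho^2-\frac{\sin^2\pi\varrho\eta}{\pi^2\eta^2}\Big]=\frac{\pi^2\varrho^4}3+O(\eta^2).
$$

Sending $\eta\to0$ completes the proof of (2.3).

In the same way, $R_4(E,E+\omega,E',E'+\omega')/N^8\omega^2\omega'^2$ is, up to $O(\eta)$, the Gram determinant of $e_E(0),d_E(\eta),e_{E'}(0),d_{E'}(\eta)$. The entries linking $E$ to $E'$ are bounded by $\eta^{-2}$ times a sum of shifted values of $|K|/N$. Since $K^2\le K$, for any bounded interval $W$,

$$
\iint_{W^2}\frac{K(E,E')^2}{N^2}\le\int_W\frac{K(E,E)}{N^2}=O(1/N).
$$

The linking entries therefore tend to zero in mean square. Sending $\eta\to0$ gives

$$
\iint_{[0,L]^2}dE\,dE'\;\frac{|R_4-R_2R_2|}{N^8\omega^2\omega'^2}\to0\qquad(N\omega,\ N\omega'\to0). \tag{A.1}
$$

**The sine-kernel model with the JT density.** Let $n(E)=N\int_0^E\varrho(E'+N^{-2/3})\,dE'$. Place the levels at the preimages under $n$ of the positive points of the unit-density sine process. The shift regulates the edge on the scale of the lowest level. Then

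$$
\psi_E(q)=\sqrt{n'(E)}\;e^{2\pi iq\,n(E)}\in L^2[-\tfrac12,\tfrac12].
$$

Near the edge $\varrho\sim\sqrt E$. The terms containing derivatives of $\varrho$ contribute $O(N^2)$ to $\|\partial\psi\|^2$ and $O(N^{10/3})$ to $\|\partial^2\psi\|^2$, up to factors $e^{C\sqrt E}$. The other terms are of order $N^3$ and $N^5$. This gives (A), and (B) is immediate.

**The GUE.** Here $\psi_E=N^{1/4}\big(\varphi_j(\sqrt N(E-E_0))\big)_{j<N}$, where $\varphi_j$ are the Hermite functions. Mehler's formula gives $\sum_{j<N+2}\varphi_j^2\le C\sqrt N$. The relation $\varphi_j'=\sqrt{j/2}\,\varphi_{j-1}-\sqrt{(j+1)/2}\,\varphi_{j+1}$ then gives (A). Assumption (B) is the classical sine-kernel limit.

## B Randomizing the fine structure of the spectrum

Restrict $K$ to $[0,L]$. Let $\Pi$ project onto functions that are constant on each cell, and set $K'=\Pi K\Pi$. The correlation functions of $K'$ are constant on products of cells, and they vanish when two levels share a cell. So $K'$ defines the simpler process of section 4.2.

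By (A), we have $\mathrm{Tr}\,K=O(N)$ and

$$
\mathrm{Tr}\,(1-\Pi)K=\sum_{\rm cells}\frac1{2h}\iint\|\psi_E-\psi_{E'}\|^2\,dE\,dE'=O(h^2N^3).
$$

Write $K-K'=(1-\Pi)K+\Pi K(1-\Pi)$. The Cauchy-Schwarz inequality for Hilbert-Schmidt norms gives

$$
\epsilon\equiv\|K-K'\|_1\le2\sqrt{\mathrm{Tr}\,K\;\mathrm{Tr}\,(1-\Pi)K}=O(hN^2).
$$

If $K_1\le K_2$, the monotone coupling makes the two processes differ with probability at most $\mathrm{Tr}(K_2-K_1)$. Let $K''=[K+(K'-K)_+]/(1+\epsilon)$, where the subscript denotes the positive part. Then $0\le K''\le1$ and

$$
K\ \ge\ \frac K{1+\epsilon}\ \le\ K''\ \ge\ \frac{K'}{1+\epsilon}\ \le\ K' .
$$

Each of these four steps changes the trace by $O(\epsilon N)$. The total variation distance between the processes of $K$ and $K'$ is therefore $O(hN^3)=O(1/N)$, as required.
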